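# Integrability on a Cantor-like set by doubling the order of a Lindstedt series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturb a non-degenerate analytic integrable Hamiltonian by a term of size $\varepsilon$. Outside a set of measure $O(\sqrt\varepsilon)$, the perturbed system is conjugate to an integrable one by a Whitney-smooth symplectic map. Koudjinan proved this, with explicit constants, by refining Arnold's scheme. We give a short self-contained proof under a weaker smallness condition. We grade the Fourier modes of the perturbation by powers of an auxiliary variable. A Newton step then doubles the number of exact terms of a power series, and none of its remainders has to be estimated. Symplecticity follows at the end from an averaging argument.

## 1. Introduction

The astronomers of the nineteenth century described planetary motion by series expansions, whose convergence Poincaré called into question because of small divisors. Kolmogorov [Ko], Arnold [A] and Moser [M] overcame the difficulty with rapidly convergent sequences of changes of variables. They showed that most invariant tori of a non-degenerate integrable Hamiltonian $K(y)$ persist for
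$$H(y,x)=K(y)+\varepsilon P(y,x).$$

Neishtadt [N] and Pöschel [P1] found that the tori leave out a set of measure $O(\sqrt\varepsilon)$. Pöschel [P1] and Chierchia and Gallavotti [CG] showed that the tori form a smooth family in the sense of Whitney. Biasco and Chierchia [BC] made the dependence of the measure estimate on the domain explicit, starting from Pöschel's lecture [P2]. The main theorem of Koudjinan's thesis [K, Theorem 6.2.1] gives both the Whitney-smooth symplectic conjugacy and the measure estimate, with all constants computed. A later version is due to Chierchia and Koudjinan [CK].

The proofs in [K, CK] follow Arnold's scheme. At each step one truncates the perturbation, inverts a generating function, moves the set of actions by the implicit function theorem, and estimates a new perturbation. One then controls two infinite compositions. Finally, a Lipschitz extension theorem gives the measure estimate.

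We keep the Hamiltonian and the coordinates fixed. We attach the factor $t^N$ to the $N$-th block of Fourier modes of $P$, and look for the torus as a power series in $t$, to be evaluated at $t=1$. The coefficient of $t^N$ is a trigonometric polynomial of degree $O(N)$.

If the series is correct modulo $t^n$, one linear equation makes it correct modulo $t^{2n}$. The quadratic remainders and the truncation errors are multiples of $t^{2n}$, so they are simply discarded. The small divisors cost a power of $n$. The correction is a multiple of $t^n$, so a slight reduction of the radius in $t$ pays for that loss.

### 1.1 Main results

**(i)** Theorem 2.1 is an explicit theorem of integrability on a Cantor-like set. The conjugacy is the restriction of a $C^\infty$ diffeomorphism of the phase space.

**(ii)** Corollary 2.2 recovers [K, Theorem 6.2.1] with its own constants. Put $\nu=\tau+1$, where $\tau$ is the Diophantine exponent. Let $\sigma$ measure the loss of analyticity, and let $\eta$ be the condition number of $K_{yy}$. Our threshold is of order $\sigma^{2\nu+d+1}\eta^{-2}$. That of [K] is of order $\sigma^{4\nu+2d+13/4}\eta^{-13/4}$, divided by a power of a logarithm.

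**(iii)** Corollary 5.1 deduces the estimate $O(\sqrt\varepsilon)$ over an arbitrary bounded set of actions.

### 1.2 Notations and set up

- $d\ge2$, $\tau\ge d-1$, $\nu:=\tau+1$ and $\mathbb T^d:=\mathbb R^d/2\pi\mathbb Z^d$.
- $|\cdot|$ is the sup-norm and $|\cdot|_1$ the 1-norm. Matrices carry the operator norm of $|\cdot|$, so that $\|A^T\|\le d\|A\|$. Lipschitz constants refer to $|\cdot|$.
- $B_r(A)$ and $D_r(A)$ are the open $r$-neighbourhoods of $A$ in $\mathbb R^d$ and in $\mathbb C^d$. Also $\mathbb T^d_s:=\{|\mathrm{Im}\,x|<s\}/2\pi\mathbb Z^d$.
- $f_k$ is the $k$-th Fourier coefficient of $f$, and $\langle f\rangle$ is its average over $\mathbb T^d$. A prime denotes the Jacobian with respect to the angle $\theta$.
- $\Delta^\tau_\alpha:=\{\omega\in\mathbb R^d:|\omega\cdot k|\ge\alpha|k|_1^{-\tau}\text{ for all }k\in\mathbb Z^d\setminus\{0\}\}$.
- $\varpi:=dy\wedge dx$, and $\mathbb J\nabla H:=(-H_x,H_y)$ is the Hamiltonian vector field.

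### 1.3 General remarks

1. Several ingredients of the proof are known.
   - Counting Fourier blocks as orders of perturbation goes back to Poincaré. Giorgilli and Locatelli [GL] use it for Kolmogorov's normal form.
   - The frame in which we solve the linearized equation is that of [SZ, CC, LGJV].
   - Newton's method on Lindstedt series appears in [CCL]. The closest work is that of Bustamante and de la Llave [BL]. They apply it to series with trigonometric polynomial coefficients and obtain Gevrey bounds for weakly dissipative maps.
   - Paying for divisors by doubling the order and shrinking the radius is classical for normal forms at a fixed point [Br]. Garay and van Straten [GS] give an abstract version. They contrast it with Arnold's scheme, which preserves no filtration by order. The variable $t$ supplies such a filtration.
   - Deducing Whitney regularity from holomorphy on shrinking neighbourhoods is the method of [P1, CG].

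   What we add is their combination into a proof of the global theorem, together with the averaging argument of §4.3.

2. Direct convergence proofs for Lindstedt series [E, CF] use cancellations between trees. The fixed point proof of Alazard and Shao [AS] uses paradifferential calculus. We need neither. We use Cauchy's estimates, Neumann series and elementary calculus, and no result of the papers cited.

## 2. Explicit integrability on a Cantor-like set

### 2.1 Assumptions

Let $\mathscr D\subset\mathbb R^d$ be open, bounded and non-empty. Let $\mathsf r,\alpha,\delta>0$, $0<2\sigma<s\le1$ and $\varepsilon\in\mathbb R$. Consider $H=K(y)+\varepsilon P(y,x)$, where $K$ and $P$ are real-analytic with bounded holomorphic extensions to $D_{\mathsf r}(\mathscr D)\times\mathbb T^d_s$. Assume that
$$|P|\le M,\quad \|K_{yy}\|\le\mathsf K\quad\text{on that domain},\qquad \|K_{yy}^{-1}\|\le\mathsf T\quad\text{on }\mathscr D.$$
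Define
$$\mathscr D_\delta:=\{y\in\mathscr D:B_\delta(y)\subset\mathscr D\},\qquad \mathscr C:=\{y\in\mathscr D_\delta:K_y(y)\in\Delta_\alpha^\tau\},$$
$$r:=\min\{\mathsf r,32d\delta\},\qquad s_*:=s-2\sigma,\qquad \eta:=\mathsf K\mathsf T\ge1,\qquad \mu:=\frac{|\varepsilon|\mathsf KM}{\alpha^2},$$
$$\mathsf C:=2^{12}\,5^d\,(32\nu)^{2\nu},\qquad \lambda:=\mathsf C\,\sigma^{-(2\nu+d+1)}\,\eta\,\mu .$$

### 2.2 Statement of the Theorem

**Theorem 2.1.** *Under the assumptions of §2.1, suppose that*
$$\alpha\le\frac{r\sigma}{\mathsf T}\qquad\text{and}\qquad 2^9d\,\eta\,\lambda\le1. \tag{2.1}$$
*Then there are $C^\infty$ diffeomorphisms $G$ of $\mathscr D$ and $\phi_*$ of $\mathscr D\times\mathbb T^d$, and a function $K_*\in C^\infty(\mathscr D)$, with the following properties. Put $\mathscr D_*:=G(\mathscr C)$ and $\mathscr K:=\phi_*(\mathscr D_*\times\mathbb T^d)$.*

**(a)** *$\phi_*^*\varpi-\varpi$ and $H\circ\phi_*-K_*$ vanish on $\mathscr D_*\times\mathbb T^d$, together with all their derivatives. For $y\in\mathscr C$ we have $\nabla K_*(G(y))=K_y(y)$, and $\phi_*(G(y),\cdot)$ conjugates the linear flow of frequency $K_y(y)$ to the flow of $H$.*

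**(b)** *Each map $\phi_*(I,\cdot)$ extends holomorphically to $\mathbb T^d_{s_*}$. Writing $\phi_*-\mathrm{id}=(v_*,u_*)$, we have, on $\mathscr D\times\mathbb T^d_{s_*}$,*
$$|G-\mathrm{id}|,\ |v_*|\le\lambda\Big(\frac{\sigma}{8\nu}\Big)^{\nu}\frac{\alpha}{\mathsf K},\qquad \mathrm{Lip}(G-\mathrm{id})\le\lambda,\qquad |u_*|\le\lambda .$$

**(c)** $\operatorname{meas}\big((\mathscr D\times\mathbb T^d)\setminus\mathscr K\big)\le(1+\lambda)^d(2\pi)^d\operatorname{meas}(\mathscr D\setminus\mathscr C)$.

To state the theorem of [K], recall its constants:
$$\mathsf C_5:=3d^2\,2^{6\nu+2d+11}\max\{2^7\sqrt2\,d,\ 8^{-\nu}\mathsf C_4\},\quad \mathsf C_6:=2^{\nu+\frac34d+\frac{53}8}d^{\frac54},\quad \mathsf C_9:=2^{3\nu+3}\sqrt2\,d\,\mathsf C_6 .$$
The value of $\mathsf C_4=\mathsf C_4(d,\tau)$ will not matter. Put
$$\Gamma:=2\,\mathsf C_5\mathsf C_6\,\sigma^{-(4\nu+2d+\frac{13}4)}\eta^{\frac{13}4},\qquad r_*:=\frac{\sigma^\nu}{\mathsf C_9}\Big(\frac\sigma\eta\Big)^{\frac54}\frac\alpha{\mathsf K},$$
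$$\mu_*:=\sup\{z\in(0,e^{-1}]:\Gamma z(\log z^{-1})^{2\nu}\le1\}.$$

**Corollary 2.2** ([K, Theorem 6.2.1]). *Suppose that $\alpha\le r\sigma/\mathsf T$ and $\mu\le\mu_*$. Then there are a lipeomorphism $G:\mathscr C\to\mathscr D_*\subset\mathscr D_{\delta-r_*}$, a Whitney-$C^\infty$ function $K_*$ on $\mathscr D_*$, and a Whitney-$C^\infty$ symplectic map $\phi_*:\mathscr D_*\times\mathbb T^d\to\mathscr K\subset\mathscr D\times\mathbb T^d$, real-analytic in $x\in\mathbb T^d_{s_*}$, such that*
$$\nabla K_*\circ G=K_y\ \text{ on }\mathscr C,\qquad \partial_I^\beta(H\circ\phi_*)=\partial_I^\beta K_*\ \text{ on }\mathscr D_*\times\mathbb T^d\ \text{ for all }\beta,$$
$$|G-\mathrm{id}|\le r_*,\qquad \mathrm{Lip}(G-\mathrm{id})\le e\,\sigma^{\nu+d}/\mathsf C_6,$$
$$\operatorname{meas}\big((\mathscr D\times\mathbb T^d)\setminus\mathscr K\big)\le\Big(1+\frac{d\,e\,\sigma^{\nu+d}}{\mathsf C_6}\Big)^d(2\pi)^d\big(\operatorname{meas}(\mathscr D\setminus\mathscr D_\delta)+\operatorname{meas}(\mathscr D_\delta\setminus\mathscr C)\big).$$

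**Remark 2.3.** Our $\sigma$ is the $\sigma_0$ of [K], and the strip obtained there is contained in ours. The measure bound of [K] has an additional term, for the collar $B_{\delta\sigma}(\mathscr D)\setminus\mathscr D$, which we do not need.

In the statement of [K, Theorem 6.2.1], the exponent of $\sigma_0$ in $\mu_*$ is printed with a plus sign. This is a misprint: the threshold would then not tend to zero with $\sigma_0$, and the proof in [K, §6.3] requires the minus sign used above.

## 3. Some preliminary facts

We may assume that $\mathscr C\ne\emptyset$.

### 3.1 Rescaling

Put
$$\ell:=4\nu/\sigma,\qquad \gamma:=\tfrac12\alpha(2\ell)^{-\tau}.$$
Replace $H$ by $\mathsf K\gamma^{-2}H(\gamma y/\mathsf K,x)$, and absorb $\varepsilon$ into $P$. This multiplies actions by $\mathsf K/\gamma$, divides frequencies by $\gamma$, and changes $\varpi$ by a constant factor. We keep the same letters for the rescaled objects. Now
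$$\|K_{yy}\|\le1,\qquad \|K_{yy}^{-1}\|\le\eta\ \text{ on }\mathscr D,\qquad \alpha=2(2\ell)^\tau,\qquad |P|\le m:=4(2\ell)^{2\tau}\mu .$$
Since $2\ell\ge16d$, the first condition in (2.1) gives $r\ge\eta\alpha/\sigma\ge64d\eta$. Hence $\delta\ge2$ and $B_2(\mathscr C)\subset\mathscr D$.

From now on $n$ runs over $1,2,4,8,\dots$. Define
$$R_n:=2\,(2n)^{4\nu/n},\qquad p:=4mR_1\sigma^{-1}(5/\sigma)^d,\qquad \xi:=2^9\eta\,\ell\,p .$$
Then $R_1=2\cdot16^\nu\le e^{\sigma\ell}$, and
$$R_n\ge R_{2n}\ge2,\qquad (R_n/R_{2n})^n=n^{2\nu},\qquad R_{2n}^{\,n}=2^n(4n)^{2\nu}. \tag{3.1}$$
Substituting the definitions gives $\ell\xi=\lambda$. The second condition in (2.1) therefore yields
$$d\xi^2\le p\le\xi\le\sigma/4,\qquad d\xi\le1/(32\eta). \tag{3.2}$$

Finally, put $\omega=\omega(y):=K_y(y)$, $\partial_\omega:=\omega\cdot\partial_\theta$, and
$$\rho_n:=n^{-\nu}/(2\ell),\qquad U_n:=D_{\rho_n}(\mathscr C).$$

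**Lemma 3.1.** *Let $y_0\in\mathscr C$ and $y\in D_{\rho_n}(y_0)$. Then*
$$|k\cdot\omega(y)|\ge n^{-\tau}\quad\text{for }0<|k|_1\le2n\ell,\qquad \|K_{yy}(y)-K_{yy}(y_0)\|\le1/(4\eta).$$
*In particular $K_{yy}(y)$ is invertible.*

*Proof.* We have $|k\cdot\omega(y)|\ge\alpha(2n\ell)^{-\tau}-2n\ell\rho_n=n^{-\tau}$. By the Schwarz lemma, the Hessians differ by at most $2\rho_n/r$. ∎

### 3.2 Graded series

We use formal series in $t$ of the form
$$f=\sum_{N\ge0}\ \sum_{|k|_1\le N\ell}f_{N,k}\,t^Ne^{ik\cdot\theta},\qquad \|f\|_R:=\sum_{N,k}|f_{N,k}|\,R^Ne^{s_*|k|_1}\quad(R\ge1).$$
The coefficients may be scalars, vectors or matrices. For a pair of vector series, $\|\cdot\|_R$ is the larger of the two norms. We put $[f]_R:=\max\{\|f\|_R,\|f'\|_R\}$.

The norm $\|\cdot\|_R$ is complete and submultiplicative. Averaging or deleting terms does not increase it. It bounds the value of $f$ at $t=1$ on $\mathbb T^d_{s_*}$. We write $f=O(t^n)$ if $f$ has no term of order $N<n$. In that case
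$$\|f\|_{\tilde R}\le(\tilde R/R)^n\|f\|_R\qquad\text{for }1\le\tilde R\le R. \tag{3.3}$$

Grade the perturbation by setting
$$P^t(y,x):=\sum_kt^{N(k)}P_k(y)e^{ik\cdot x},\qquad N(k):=1+\lfloor|k|_1/\ell\rfloor,\qquad H^t:=K+P^t .$$
Thus $H^1=H$. For fixed $y$, a *formal torus* is a pair
$$Z=(Y,X)=(y+v,\ \theta+u),$$
where $v,u=O(t)$ are series as above. We substitute $Z$ into $H^t$ and its derivatives by expanding in $v$ and writing $e^{ik\cdot X}=e^{ik\cdot\theta}e^{ik\cdot u}$. Since $|k|_1\le N(k)\ell$, the result is again a series as above. The invariance equation is $F(Z)=0$, where
$$F(Z):=\mathbb J\nabla H^t(Z)-\partial_\omega Z,\qquad \partial_\omega Z=(\partial_\omega v,\ \omega+\partial_\omega u).$$

**Lemma 3.2.** *Let $y\in U_1$, $1\le R\le R_1$ and $\|v\|_R,\|u\|_R\le\xi$. Then*
$$\|K_{yy}(Y)-K_{yy}(y)\|_R\le2d\xi,\qquad \|K_y(Y)-\omega-K_{yy}(y)v\|_R\le p,$$
$$\|P^t_x(Z)\|_R,\ \|P^t_y(Z)\|_R,\ \|P^t_{yy}(Z)\|_R\le p .$$

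*Proof.* Let $g$ be holomorphic and bounded by $A$ on $D_1(y)$. Its Taylor coefficients at $y$ are bounded by $A$, and at most $d^j$ of them have degree $j$. Since $d\xi\le\frac12$,
$$\|g(y+v)-g(y)\|_R\le2dA\|v\|_R,\qquad \|g(y+v)\|_R\le2A .$$
With $g=K_{yy}$ this gives the first bound. Applying it to $zv$ and integrating over $z\in[0,1]$ bounds the second quantity by $d\xi^2\le p$.

By Cauchy's estimates and $r\ge64d$, the function $P_k$, its gradient and its Hessian are bounded by $me^{-s|k|_1}$ on $D_2(\mathscr C)$. Moreover $R^{N(k)}\le R_1e^{\sigma|k|_1}$ and $\|e^{ik\cdot u}\|_R\le e^{\sigma|k|_1/4}$. So each of the last three norms is at most
$$2mR_1\sum_k\max\{1,|k|_1\}\,e^{-3\sigma|k|_1/4}\le2mR_1\,\frac2\sigma\sum_ke^{-\sigma|k|_1/2}\le p .$$
The last step uses $\sum_ke^{-\sigma|k|_1/2}=\coth^d(\sigma/4)\le(5/\sigma)^d$. ∎

All these expansions converge absolutely. Hence substitution of $Z$ commutes with evaluation at $t=1$.

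### 3.3 Cut-offs and flat functions

**Lemma 3.3.** *There are smooth functions $\chi_n:\mathbb R^d\to[0,1]$, equal to $1$ on $B_{\rho_n/8}(\mathscr C)$ and supported in $B_{3\rho_n/4}(\mathscr C)$, such that $\mathrm{Lip}\,\chi_n\le4/\rho_n$ and $|\partial^\beta\chi_n|\le c_\beta\rho_n^{-|\beta|_1}$, with $c_\beta$ independent of $n$.*

*Proof.* Mollify $\max\{0,\min\{1,\,2-4\operatorname{dist}(\cdot,\mathscr C)/\rho_n\}\}$ at scale $\rho_n/8$. ∎

Call a smooth function or form on $\mathscr D\times\mathbb T^d$ *flat* if it vanishes on $\mathscr C\times\mathbb T^d$ together with all its derivatives. Write $f\approx g$ if $f-g$ is flat.

**Lemma 3.4.** *Let $f$ be a smooth vector-valued function on $\mathscr D\times\mathbb T^d$, and let $\mathcal N(y)$ be a smooth family of nilpotent matrices. If $\partial_\omega f+\mathcal Nf\approx0$, then $f\approx\langle f\rangle$.*

*Proof.* Let $k\ne0$. Then $(ik\cdot\omega(y)+\mathcal N(y))f_k(y)$ vanishes to infinite order on $\mathscr C$. The matrix in front is invertible near $\mathscr C$, so $f_k$ also vanishes to infinite order there. Thus, at each $y\in\mathscr C$, every derivative of $f-\langle f\rangle$ has all its Fourier coefficients equal to zero. ∎

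## 4. Proof of Theorem 2.1

### 4.1 KAM step

**Lemma 4.1** (KAM step). *Let $y\in U_n$ and $1\le R\le R_1$. Let $Z=(y+v,\theta+u)$ be a formal torus of degree less than $n$ in $t$, with*
$$[(v,u)]_R\le\xi,\qquad F(Z)=O(t^n).$$
*Then $\|F(Z)\|_R\le2p$. Moreover there is a series $W$, containing only the orders $n,\dots,2n-1$, such that*
$$F(Z+W)=O(t^{2n}),\qquad [W]_R\le\tfrac12\,\xi\,n^{2\tau+1}.$$
*If $Z$ depends real-analytically on $y\in U_n$, so does $W$.*

*Proof.* **Step 1: Construction of $W$.** Write $\equiv$ for equality modulo $t^{2n}$. Put $E=(E_1,E_2):=F(Z)$, and let
$$L:=\partial_\omega-\mathbb J\nabla^2H^t(Z).$$
For $W=O(t^n)$, Taylor's formula gives $F(Z+W)\equiv E-LW$. So we must solve $LW\equiv E$.

Differentiating $E=F(Z)$ in $\theta$ gives
$$LZ'=-E'=O(t^n). \tag{4.1}$$
The Hessian of $H^t$ is symmetric, so for any two series $W,\tilde W$,
$$\partial_\omega\,\varpi(W,\tilde W)=\varpi(LW,\tilde W)+\varpi(W,L\tilde W). \tag{4.2}$$
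For $W=(\hat v,\hat u)$, let $\Pi W:=X'^T\hat v-Y'^T\hat u$. Its components are $\varpi(W,\partial_{\theta_i}Z)$. By (4.1) and (4.2),
$$\partial_\omega\Pi W\equiv\Pi LW\qquad\text{whenever }W=O(t^n). \tag{4.3}$$

Consider $\Lambda:=\Pi Z'=X'^TY'-Y'^TX'$. Its entries are
$$\partial_{\theta_j}(Y\cdot\partial_{\theta_i}X)-\partial_{\theta_i}(Y\cdot\partial_{\theta_j}X),$$
so $\langle\Lambda\rangle=0$. By (4.1) and (4.2), $\partial_\omega\Lambda=O(t^n)$. Lemma 3.1 then gives $\Lambda=O(t^n)$. By the chain rule,
$$\Pi E=-\partial_\theta\big(H^t(Z)\big)-\Lambda\omega,\qquad\text{so}\qquad\langle\Pi E\rangle=0. \tag{4.4}$$

We look for $W$ in the form
$$W\equiv Z'a+(X'^{-T}b,\ 0),\qquad a,b=O(t^n). \tag{4.5}$$
Put $S:=X'^{-1}H^t_{yy}(Z)X'^{-T}$. Then $\Pi W\equiv\Lambda a+b\equiv b$. By (4.3) and (4.1),
$$\Pi LW\equiv\partial_\omega b,\qquad (LW)_2\equiv X'(\partial_\omega a-Sb).$$
Since $X'$ is invertible, a pair $(f_1,f_2)$ is determined by $\Pi(f_1,f_2)$ and $f_2$. Therefore $LW\equiv E$ as soon as
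$$\partial_\omega b\equiv\Pi E,\qquad \partial_\omega a\equiv Sb+X'^{-1}E_2. \tag{4.6}$$

Let $\partial_\omega^{-1}$ be the operator that deletes the terms with $k=0$ or $N\ge2n$, and divides the others by $ik\cdot\omega$. By Lemma 3.1 its norm is at most $n^\tau$. The series $\langle S\rangle$ is invertible, because its constant term is $K_{yy}(y)$. Define
$$\tilde b:=\partial_\omega^{-1}\Pi E,\qquad b:=\tilde b-\langle S\rangle^{-1}\langle S\tilde b+X'^{-1}E_2\rangle,\qquad a:=\partial_\omega^{-1}(Sb+X'^{-1}E_2).$$
These series are $O(t^n)$. Both right-hand sides in (4.6) have zero average, by (4.4) and by the choice of $b$. So (4.6) holds. Let $W$ be the right-hand side of (4.5), with the orders $N\ge2n$ deleted.

Each coefficient of $W$ is a polynomial in the coefficients of $Z$, the derivatives of $K$ and of the $P_k$ at $y$, the entries of $K_{yy}(y)^{-1}$, and the numbers $1/(ik\cdot\omega)$ with $0<|k|_1\le2n\ell$. All the operations preserve reality. This proves the last assertion of the lemma.

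**Step 2: Quantitative estimates.** We drop the index $R$. Write
$$E=\big(-P^t_x(Z),\ P^t_y(Z)+K_y(Y)-\omega-K_{yy}(y)v\big)+\big(-\partial_\omega v,\ K_{yy}(y)v-\partial_\omega u\big).$$
The second pair has degree less than $n$ in $t$, while $E=O(t^n)$. So $E$ consists of the terms of order at least $n$ of the first pair. By Lemma 3.2, $\|E\|\le2p$.

Put $\kappa:=d\xi\le1/(32\eta)$. The matrices $u'$, $v'$ and their transposes have norm at most $\kappa$. Hence $X'^{-1}$ and $X'^{-T}$ are within $2\kappa$ of the identity. By Lemma 3.2 and (3.2), $\|H^t_{yy}(Z)-K_{yy}(y)\|\le3\kappa$. Therefore
$$\|S-K_{yy}(y)\|\le(1+2\kappa)^2(1+3\kappa)-1\le8\kappa\le1/(4\eta).$$
By Lemma 3.1, $S$ is within $1/(2\eta)$ of $K_{yy}(y_0)$ for some $y_0\in\mathscr C$. It follows that
$$\|S\|\le2,\qquad \|\langle S\rangle^{-1}\|\le2\eta .$$
Also $\|\Pi E\|\le4p$ and $\|X'^{-1}E_2\|\le4p$. We obtain in turn
$$\|\tilde b\|\le4pn^\tau,\qquad \|b\|\le28\eta pn^\tau,\qquad \|a\|\le60\eta pn^{2\tau},\qquad \|W\|\le2^7\eta pn^{2\tau}.$$
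The harmonics of $W$ satisfy $|k|_1\le2n\ell$. Hence $[W]\le2n\ell\|W\|\le\frac12\xi n^{2\tau+1}$. ∎

### 4.2 Iteration of the KAM step

**Lemma 4.2.** *Let $Z_1:=(y,\theta)$. There are series $W_n$, real-analytic in $y\in U_n$ and containing only the orders $n,\dots,2n-1$, with the following property. Define $Z_{2n}:=Z_n+W_n$. Then, at $t=1$ and on $U_n\times\mathbb T^d_{s_*}$,*
$$|W_n|,\ \|W_n'\|\le\xi\,2^{-n}(4n)^{-2\nu},\qquad |F(Z_n)|\le2^{1-n}p. \tag{4.7}$$

*Proof.* We show by induction that, for $y\in U_n$,
$$F(Z_n)=O(t^n),\qquad [Z_n-Z_1]_{R_n}\le(1-1/n)\,\xi .$$
This is clear for $n=1$. If it holds for $n$, then Lemma 4.1 with $R=R_n$ gives $W_n$. By (3.3) and (3.1),
$$[W_n]_{R_{2n}}\le n^{-2\nu}\cdot\tfrac12\xi n^{2\tau+1}=\frac{\xi}{2n}.$$
Since $R_{2n}\le R_n$ and $U_{2n}\subset U_n$, the claim holds for $2n$.

To get (4.7), apply (3.3) with $\tilde R=1$ to this bound and to $\|F(Z_n)\|_{R_n}\le2p$, and use (3.1). ∎

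### 4.3 Deduction of Theorem 2.1

From now on $t=1$.

**Step 1: A smooth family of tori.** On $\mathbb R^d\times\mathbb T^d_{s_*}$ define
$$(v,u):=\sum_n\chi_n(y)\,W_n(y,\theta),\qquad Z=(Y,X):=(y+v,\ \theta+u).$$
By Cauchy's estimates and Lemma 3.3, any fixed derivative of the $n$-th term is bounded by $2^{-n}$ times a power of $n$, up to a constant. So $Z$ is $C^\infty$, and it is holomorphic in $\theta$.

The Lipschitz constant of $\chi_nW_n$ in $y$ is at most $(8/\rho_n)\sup|W_n|$, and similarly for $\chi_nW_n'$. Here $8/\rho_n=16\ell n^\nu$. Since $\nu\ge2$ and $\ell\xi=\lambda$, summing (4.7) shows that
$$v,\ u,\ v',\ u'\ \text{ are bounded by }\xi/8\text{ and are }(\lambda/8)\text{-Lipschitz in }y. \tag{4.8}$$
Thus $Z-\mathrm{id}$ has Lipschitz constant less than $1$, and $Z$ is a diffeomorphism of $\mathbb R^d\times\mathbb T^d$. It is the identity for $y\notin B_{\rho_1}(\mathscr C)$. Since $B_{\rho_1}(\mathscr C)\subset\mathscr D$, it maps $\mathscr D\times\mathbb T^d$ onto itself.

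Suppose that $\operatorname{dist}(y,\mathscr C)<\rho_n/8$. Then $\chi_1(y)=\dots=\chi_n(y)=1$, so $Z-Z_n$ and $Z'-Z_n'$ are $O(2^{-n})$. By (4.7), $F(Z)=O(2^{-n})$, uniformly in $n$, $y$ and $\theta$. Since $\rho_n$ is a constant times $n^{-\nu}$, this means that $F(Z)=O(\operatorname{dist}(y,\mathscr C)^j)$ for every $j$. By Taylor's formula,
$$\mathbb J\nabla H(Z)-\partial_\omega Z\approx0. \tag{4.9}$$
In particular, for $y\in\mathscr C$ the torus $Z(y,\cdot)$ is invariant, with linear flow of frequency $\omega(y)$.

**Step 2: Averaging.** Put $\Omega:=Z^*\varpi$ and $h:=H\circ Z$. Let $V$ be the vector field $\omega(y)\cdot\partial_\theta$ on $\mathscr D\times\mathbb T^d$. By (4.9),
$$\iota_V\Omega\approx-dh. \tag{4.10}$$
Contracting (4.10) with $V$ gives $\partial_\omega h\approx0$. Applying $d$ to (4.10) shows that the Lie derivative of $\Omega$ along $V$ is flat. In terms of the matrix of $\Omega$, this reads
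$$\partial_\omega\Omega+Q^T\Omega+\Omega Q\approx0,\qquad Q:=\begin{pmatrix}0&0\\K_{yy}(y)&0\end{pmatrix}.$$
Since $Q^2=0$, the operator $\Omega\mapsto Q^T\Omega+\Omega Q$ is nilpotent. Lemma 3.4 gives
$$h\approx\langle h\rangle,\qquad \Omega\approx\langle\Omega\rangle, \tag{4.11}$$
where forms are averaged coefficient by coefficient.

**Step 3: Action-angle variables.** Define
$$G(y):=\langle X'^TY\rangle=y+\langle v+u'^Tv\rangle,\qquad q(y):=\langle u_y^Tv-u\rangle .$$
By (4.8),
$$|G-\mathrm{id}|\le\xi/4,\qquad \mathrm{Lip}(G-\mathrm{id})\le\lambda,\qquad |q|\le\xi/4 .$$
So $G$ is a diffeomorphism of $\mathbb R^d$. It is the identity outside $B_{\rho_1}(\mathscr C)$, hence $G(\mathscr D)=\mathscr D$. Put $c:=G_y^{-T}q$. Since $d\lambda\le\frac12$, we have $|c|\le\xi/2$.

Now $\Omega=d(Y\cdot dX)$, averaging commutes with $d$, and
$$\langle Y\cdot dX\rangle=G\cdot d\theta+q\cdot dy+d\big(y\cdot\langle u\rangle\big),\qquad q\cdot dy=c\cdot dG .$$
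Therefore
$$\langle\Omega\rangle=dG\wedge d(\theta-c)=\Psi^*\varpi,\qquad\text{where }\Psi(y,\theta):=(G(y),\ \theta-c(y)).$$
The map $\Psi$ is a diffeomorphism of $\mathscr D\times\mathbb T^d$, and it sends $\mathscr C\times\mathbb T^d$ onto $\mathscr D_*\times\mathbb T^d$. Define
$$\phi_*:=Z\circ\Psi^{-1},\qquad K_*:=\langle h\rangle\circ G^{-1}.$$

By (4.11), $\phi_*^*\varpi-\varpi$ and $H\circ\phi_*-K_*$ vanish to infinite order on $\mathscr D_*\times\mathbb T^d$. Averaging (4.10) gives $\omega\cdot dG\approx d\langle h\rangle$. Hence $\nabla K_*\circ G=\omega$ on $\mathscr C$. Finally,
$$\phi_*(G(y),x)=Z(y,\ x+c(y)), \tag{4.12}$$
so the last assertion of (a) follows from (4.9).

Since $c$ is real, (4.12) is holomorphic in $x\in\mathbb T^d_{s_*}$. It also gives $|v_*|\le\xi/8+\xi/4\le\xi$ and $|u_*|\le\xi/2+\xi/8\le\xi\le\lambda$. In the original units, an action of size $\xi$ has size
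$$\frac{\xi\gamma}{\mathsf K}=\lambda\Big(\frac\sigma{8\nu}\Big)^\nu\frac\alpha{\mathsf K}.$$
This proves (b).

**Step 4: The measure.** The diffeomorphism $\phi_*$ has Jacobian determinant $1$ on the compact set $\mathscr D_*\times\mathbb T^d$. So $\operatorname{meas}\mathscr K=(2\pi)^d\operatorname{meas}\mathscr D_*$. Moreover $\mathscr D\setminus\mathscr D_*=G(\mathscr D\setminus\mathscr C)$ and $|\det G_y|\le(1+\lambda)^d$. This proves (c). ∎

### 4.4 Deduction of Corollary 2.2

We have $\mathsf C_5\ge3\cdot2^{18}d^3\,4^d\,8^{2\nu}$, $\mathsf C_6\ge2^\nu$ and $\sigma\le\frac12$. Hence $\log\Gamma\ge11\nu\log2\ge7\nu$.

Any $z$ in the set defining $\mu_*$ satisfies $z\le1/\Gamma$, and so $\log z^{-1}\ge7\nu$. It follows that $\mu_*\le\Gamma^{-1}(7\nu)^{-2\nu}$. Since $\nu\ge d$,
$$\frac{\mathsf C}{2\mathsf C_5(7\nu)^{2\nu}}\le\frac{(5/4)^d(4/7)^{2\nu}}{3\cdot2^7d^3}\le\frac1{2^{d+8}d^3}.$$
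Thus $\mu\le\mu_*$ implies
$$\lambda\le\frac{\sigma^{2\nu+d+9/4}\,\eta^{-9/4}}{2^{d+8}\,d^3\,\mathsf C_6}.$$
This one inequality gives (2.1), as well as
$$\lambda\le e\,\sigma^{\nu+d}/\mathsf C_6,\qquad \lambda\,(\sigma/8\nu)^\nu\,\alpha/\mathsf K\le r_* .$$

Apply Theorem 2.1, and restrict $G$, $K_*$ and $\phi_*$ to $\mathscr C$, $\mathscr D_*$ and $\mathscr D_*\times\mathbb T^d$. The restriction of a $C^\infty$ map is Whitney-$C^\infty$, with the ordinary derivatives as its Whitney derivatives. The inclusion $\mathscr D_*\subset\mathscr D_{\delta-r_*}$ follows from $|G-\mathrm{id}|\le r_*$. The remaining assertions follow from (a), (b) and (c). ∎

## 5. Sharp measure estimate

Part (c) of Theorem 2.1 reduces measure estimates to the geometry of the domain and of the resonances. Several such estimates are worked out in [K, Chapter 6] and [CK]. We give one, by the covering argument of [BC, K].

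**Corollary 5.1.** *Let $\tau>d-1$ and $\varepsilon\neq0$. Let $K$ and $P$ be as in §2.1, with $\mathscr D$ replaced by an arbitrary bounded set $\mathfrak D$, and with $M>0$. Cover $\mathfrak D$ by $J$ cubes $B_\varrho(y_i)$, where $y_i\in\mathfrak D$ and $\varrho:=\mathsf r/(4\eta)$. Put*
$$\alpha:=\Big(2^{11}d\,\mathsf C\,\eta^2\sigma^{-(2\nu+d+1)}\,\mathsf KM\,|\varepsilon|\Big)^{1/2},\qquad \zeta:=\sum_{k\ne0}|k|^{-1}|k|_1^{-\tau}<\infty .$$
*If $\alpha\le\mathsf r\sigma/(4\mathsf T)$, then invariant tori with frequencies in $\Delta^\tau_\alpha$ cover $\mathfrak D\times\mathbb T^d$, except for a set of outer measure at most*
$$2J\,(4\pi)^d\varrho^{d-1}\,\mathsf T\Big(\frac1{16\sigma}+2^d\eta^{d-1}\zeta\Big)\alpha=O(\sqrt{|\varepsilon|}).$$

*Proof.* Let $\mathscr D:=B_\varrho(y_i)$. By the Schwarz lemma, $\|K_{yy}-K_{yy}(y_i)\|\le1/(2\mathsf T)$ on $\mathscr D$. So on this cube $K_y$ is injective, $\|K_{yy}^{-1}\|\le2\mathsf T$, and $|\det K_{yy}|\ge(2\mathsf T)^{-d}$.

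Theorem 2.1 applies with $\mathsf r/2$ and $2\mathsf T$ in place of $\mathsf r$ and $\mathsf T$, and with $\delta:=\mathsf T\alpha/(16d\sigma)$. In it, $(1+\lambda)^d\le2$. We have $\operatorname{meas}(\mathscr D\setminus\mathscr D_\delta)\le2d\delta(2\varrho)^{d-1}$.

The set $K_y(\mathscr D)$ lies in a cube of side $2\varrho\mathsf K$. The slab $|k\cdot\omega|<\alpha|k|_1^{-\tau}$ meets that cube in measure at most $2\alpha(2\varrho\mathsf K)^{d-1}|k|^{-1}|k|_1^{-\tau}$. Hence
$$\operatorname{meas}(\mathscr D_\delta\setminus\mathscr C)\le(2\mathsf T)^d\cdot2\alpha\,(2\varrho\mathsf K)^{d-1}\zeta .$$
Insert these two bounds in (c) and sum over the cubes. ∎
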